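# Strength of fiber bundle models with a finite range of load transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dry and continuous damage fiber bundles on an $L\times L$ lattice, with the load of a failed fiber transferred over a large but finite range $R$. We prove that the constitutive law of global load transfer remains valid up to its first maximum as soon as $R^2\gg\ln L$, and we determine the leading correction to the strength exactly. The probability of failing at a stress $\Delta$ below the maximum has the non-Gaussian form $L^2\exp(-\mathrm{const}\,R^2\Delta^{3/2})$, to leading order in the exponent. Large bundles therefore lose strength in proportion to $(\ln L/R^2)^{2/3}$. Both constants are obtained in closed form, for quenched and annealed thresholds and for any order of the failures within an avalanche. For dry bundles with uniform thresholds, or Weibull thresholds of modulus at least two, we also show that the first instability destroys the whole sample.

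## 1 Introduction

The strength of a disordered solid depends on how far the load of a broken element is carried. Fiber bundle models (FBM) isolate this dependence. With global load transfer, a large bundle has a finite strength with Gaussian fluctuations [1], and its failure point is analogous to a spinodal [2]. With nearest neighbor transfer, failure starts from the worst defect and the strength decreases with size. This is understood in detail in one dimension [3,4], and bounding distributions are available for planar bundles [5].

Kun, Zapperi and Herrmann [6] introduced a continuous damage FBM, in which a fiber can fail repeatedly, and derived its constitutive law for global load transfer (see also [7]). They also simulated dry bundles in which load is shared within a square of radius $R$. The stress–strain curves followed the global law, and the strength moved towards the spinodal as $R$ grew.

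Later work on intermediate ranges has relied mainly on simulations and scaling arguments [8–10]. Crossovers in the failure mode were reported at $R\sim L^{2/3}$ in one dimension [9] and $R\sim L^{0.85}$ in two [10]. Analytic estimates of the strength replace the sample by independent global load transfer bundles, or by clusters of them [11–13]. If one such bundle is assigned to each interaction square, the strength has a Gaussian tail and its loss scales as $(\ln L/R^2)^{1/2}$. To our knowledge, the approach to the spinodal has not been derived from the finite range dynamics itself.

In this paper we give that derivation. For the model simulated in [6], a dry bundle with thresholds uniform on $[0,1]$, the strength is
$$
\sigma_R=\frac14-(1+o(1))\left[\frac{9(3-4\ln2)}{8\pi}\,\frac{\ln L^2}{(2R+1)^2}\right]^{2/3}
\tag{1}
$$
when $R^{3/2}\lesssim\ln L\ll R^2$. The exponent is not $1/2$, because the fatal defect is a slightly weakened region much wider than $R$.

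Rare regions are known to control spinodals with quenched disorder [14]. Moreover, the continuum problem to which we reduce the bundle was met by Larkin and Ovchinnikov in the theory of inhomogeneous superconductors [15]. The tail exponent $3/2$ and the shape of the optimal fluctuation are known from saddle point calculations in that setting [15,16]. Our contribution is to prove that this problem governs the discrete, history dependent dynamics of the FBM, and to find its coefficients. We also prove a sharp inequality which shows that the saddle point is the global optimum.

Section 2 defines the models. Section 3 states the results and derives the response below the spinodal. Section 4 determines the strength, section 5 treats the final avalanche, and section 6 concludes.

## 2 Models

The $N=L^2$ fibers occupy a periodic square lattice. Let $e_i(f)$ be the stiffness of fiber $i$ once it has been stretched to strain $f$. The $e_i$ are independent, identically distributed, nonnegative, nonincreasing and right continuous, with finitely many steps and $e_i(0)=1$.

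A dry fiber with threshold $d_i$ has $e_i=1$ for $f<d_i$ and $e_i=0$ afterwards. In the continuous damage model, $e_i=a^k$ after $k$ failures, and the threshold is either kept (quenched disorder) or drawn again (annealed disorder). After the last allowed failure $k^*$, the stiffness may be positive or zero.

Let $B_i$ be the square of $n=(2R+1)^2\le N$ sites centered on $i$, and let $Kg(i)$ be the average of a field $g$ over $B_i$. Each site has a local strain $f_i$ and a current stiffness $s_i\ge e_i(f_i)$. Its load is $s_if_i$, and the stress $\sigma$ is the mean load. A state is *stable* if $s_i=e_i(f_i)$ for all $i$. Starting from $f=0$, the bundle evolves by two rules.

(i) In a stable state, all strains increase at the same rate. We call the accumulated increase the drive $u$.

(ii) Otherwise, any nonempty set of overloaded fibers fails. Each lowers its stiffness by one or more steps, not below $e_i(f_i)$, and releases the load $q_i=(s_i^{\rm old}-s_i^{\rm new})f_i$. This raises every strain in $B_i$ by
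$$
\delta_i=\frac{q_i}{nS_i},\qquad S=Ks^{\rm new}.
\tag{2}
$$

Rule (ii) conserves the load and includes both parallel and sequential updates. For dry fibers it is the range $R$ rule of [6]. For continuous damage it shares load in proportion to stiffness, which is the equal strain condition behind the constitutive laws of [6,7].

## 3 Constitutive laws

### 3.1 Global and finite range load transfer

When $n=N\to\infty$, all strains are equal and
$$
\sigma=\sigma_G(f)\equiv fE(f),\qquad E(f)=\langle e_i(f)\rangle .
$$
This formula contains the quenched and annealed laws of [6]. We assume that $\sigma_G'>0$ up to a quadratic maximum $f_c$, and write
$$
\sigma_c=\sigma_G(f_c),\qquad E_c=E(f_c),\qquad b=-\tfrac12\sigma_G''(f_c)>0 .
$$

Fix any $f_*>f_c$ such that $E$ is positive and $C^2$ on $[0,f_*]$ and $\sigma_G<\sigma_c$ on $(f_c,f_*]$. The *strength* $\sigma_R$ is the stress at which some local strain first exceeds $f_*$. The asymptotic results do not depend on $f_*$.

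The assumptions hold for dry bundles with uniform thresholds, or Weibull thresholds of modulus $m\ge2$. They also hold for continuous damage with quenched uniform thresholds and no residual stiffness, for every $a$ and $k^*$. In that case $E=1-f(1+a^{2k^*-1})/(1+a)$ for $f\le1$.

The disorder enters through the centered variable $X_i$ and its variance $V$, which we assume positive:
$$
X_i=E_c\int_0^{f_c}\frac{e_i(\theta)}{E(\theta)}\,d\theta-f_c\,e_i(f_c),\qquad V=\langle X_i^2\rangle .
\tag{3}
$$
Define
$$
I=\frac{2\pi E_c}{9V\sqrt b}\;n\,\Delta^{3/2}.
\tag{4}
$$

**Result A (strength distribution).** *Let $\Delta\to0$ with $n^{-1/6}=O(\Delta)$, $L\ge R/\Delta$ and $\ln N=O(I)$. For each fixed $\gamma\in(0,1)$, eventually*
$$
1-\exp\!\big(-Ne^{-(1+\gamma)I}\big)-e^{-2I}\;\le\;\Pr(\sigma_R\le\sigma_c-\Delta)\;\le\;Ne^{-(1-\gamma)I}.
\tag{5}
$$
*Outside an event of probability $Ne^{-(1-\gamma)I}$, every fiber obeys $f_i=\sigma_G^{-1}(\sigma)+O(\Delta^{1/2})$ at all stresses $\sigma\le\sigma_c-\Delta$.*

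Choosing $\Delta$ slightly above and slightly below the solution of $I=\ln N$ gives the size effect.

**Result B (size effect).** *Let $\eta=\ln N/n\to0$ with $n^{-1/4}=O(\eta)$. Then, in probability,*
$$
\sigma_c-\sigma_R=(1+o(1))\left(\frac{9V\sqrt b}{2\pi E_c}\,\eta\right)^{2/3}.
\tag{6}
$$

For uniform dry fibers, $f_c=E_c=1/2$, $b=1$ and $V=(3-4\ln2)/8$, which gives Eq. (1). The same proof covers all larger ranges, with less precision.

**Result C.** *Whenever $\eta\to0$, we have $\sigma_R\to\sigma_c$ in probability, and the local strains converge uniformly to the global law at stresses below $\sigma_c$.*

### 3.2 Coarse graining

Put $\lambda=\Delta^{1/4}$, so that $1/n=O(\lambda^{24})$ and $I\propto n\lambda^6$. Lengths are measured in units of $2R+1$, in the maximum norm. Fields are extended periodically to the plane, and $\int g=n^{-1}\sum_i g_i$. The positive constants $C,c$ do not depend on $n$, $L$ or $\lambda$.

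Let $|g|_2$ be the supremum of $(\int g^2)^{1/2}$ over all squares of side $1/\lambda$. Let $Mg$ be the maximum of $|g|$ within distance 1, and set $\|g\|=|Mg|_2$. Then
$$
\|Kg\|\le C|g|_2,\qquad \|Mg\|\le C\|g\|,\qquad c\|g\|_\infty\le\|g\|\le C\|g\|_\infty/\lambda .
$$
Convolution with a nonnegative kernel multiplies $\|g\|$ by at most the mass of the kernel.

*(i) Disorder.* Divide the lattice into a grid of cells with sides of order $\rho=\lambda^5$. Let $h(\theta)$ be the cell average of $e_i(\theta)-E(\theta)$. With $\theta,\theta'\in[0,f_*]$, define the fields
$$
H=\rho+\sup_\theta|h(\theta)|,\qquad \omega=\rho+\sup_{|\theta-\theta'|\le\lambda}|h(\theta)-h(\theta')| .
$$
Outside an event of probability $e^{-3I}$,
$$
|H|_2\le C\lambda^3,\qquad |\omega|_2=o(\lambda^3),\qquad \sup_\theta\Big|N^{-1}\sum_ih_i(\theta)\Big|\le C\lambda^5 .
\tag{7}
$$

To prove this, restrict $\theta$ to a grid of mesh $\rho$. By monotonicity the error is $O(\rho)$.

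A centered variable $x\in[-1,1]$ of variance at most $p$ obeys $\langle e^{tx}\rangle\le e^{vt^2/2}$ with $v\le1$. One can take $v\to0$ as $p\to0$, since $\langle e^{tx}\rangle\le\min(1+pt^2e^{|t|}/2,\,e^{|t|})$. The mean $\bar x$ of $n_1$ independent copies then satisfies $\langle\exp(n_1\bar x^2/4v)\rangle\le\sqrt2$.

A square of side $1/\lambda$ meets $O(\lambda^{-12})$ cells, and each cell has $O(\rho^{-2})$ pairs of grid values. By Markov's inequality, the integral over the square of either squared grid maximum exceeds $y$ with probability at most $\exp[-ny/4v+o(n\lambda^6)]$. For $\omega$ we have $p=O(\lambda)$, so $v\to0$. A union bound over $O(N)$ squares gives the first two estimates. The third follows from Hoeffding's inequality, because $N\lambda^{10}\ge cn\lambda^2$.

We assume Eq. (7) from now on. In particular, $KH\le C\lambda^3$ everywhere.

Until a strain exceeds $f_*$, we have $S\ge Ke(f_*)\ge E(f_*)/2$. Hence $f=u+KQ$, where $Q_i=\sum q_i/S_i$ is summed over past failures and is bounded. The strain thus varies by $O(\rho)$ within a cell. Since each $e_i$ is monotone,
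$$
\text{cell average of }e(f)=E(f)+h(f)+O(\omega)=E(f)+O(H),
\tag{8}
$$
however $f$ is correlated with the thresholds. In an integral over $B_i$ or $B_i\cap B_j$, replacing a bounded field by its cell averages costs $O(\rho)$.

*(ii) Dipole fields.* We call $D$ a dipole field of radius $\ell\ge1$ and amplitude $A$ if
$$
D=\sum_i\sum_{|y|\le\ell}\mu_i(y)\,(\mathbf 1_{i+y}-\mathbf 1_i),\qquad |\mu_i(y)|\le\frac{A_i}{\ell^2n}.
$$
Such a field describes a local transport of load. The radius is 2 unless stated otherwise. For example, $(1-K)g$ is a dipole field of amplitude $C|g|$.

The kernel $K^t$ is a product of two symmetric unimodal distributions with maximal densities $O(t^{-1/2})$. A shift by $\ell$ therefore changes it by $O(\ell t^{-1/2})$ in total variation. It follows that $|K^tD|\le k_t*A$, where $k_t\ge0$ has mass at most $C\min(1,\ell t^{-1/2})$. The Cauchy–Schwarz inequality, summed over squares of side $1/\lambda$, also gives $\|K^tg\|_\infty\le C(t^{-1/2}+\lambda)\|g\|$.

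Now let $G=(1-\chi K)^{-1}=\sum_t\chi^tK^t$, with $0\le\chi\le1-c\epsilon$ and $\lambda^2\le\epsilon\le f_c$. Summing over $t$ gives nonnegative kernels $G_1,G_2$, independent of $\chi$, such that
$$
|Gg|\le G_1*|g|,\qquad |GD|\le G_2*A,\qquad \text{mass}(G_1)\le\frac C\epsilon,\qquad \text{mass}(G_2)\le\frac{C\ell}{\sqrt\epsilon},
\tag{9}
$$
and
$$
\|Gg\|_\infty\le C\epsilon^{-1/2}\|g\|,\qquad \|GD\|_\infty\le C\ell^{1/2}\epsilon^{-1/4}\|A\| .
\tag{10}
$$
For the last bound, split $K^t$ into two halves and use $\min(1,x)\le\sqrt x$.

### 3.3 Load balance

Define the mean field strain $\bar f(u)\le f_c$ by $u=\int_0^{\bar f}\sigma_G'/E$. A bar denotes evaluation at $\bar f$, so that $\bar\sigma=\sigma_G(\bar f)$ obeys $d\bar\sigma/du=\bar E$. Let $\phi=f-\bar f$, and let $\phi^*_i$ be the supremum of $|\phi_i|$ up to the present time.

The stiffness $s$ lies between $e(f)$ and its value in the preceding stable states. By Eq. (8),
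$$
\text{cell average of }s=\bar E+O(\phi^*+H),
\tag{11}
$$
even during an avalanche. For the same reason, one further failure step raises $f$ by at most $C(\|\phi^*\|_\infty+\lambda^3)$.

The key quantity is
$$
Z=(1-K)\Pi(f)+K(sf),\qquad \Pi(f)=\int_0^fE .
$$
Under rule (i), $dZ/du=E(f)+K[s-E(f)]$.

Under rule (ii), $f$ increases by $\delta f=\sum_i\delta_i\mathbf 1_{B_i}$ and $sf$ increases by $s\,\delta f-q$, where $s=s^{\rm new}$. Also $Kq=\sum_i\delta_iS_i\mathbf 1_{B_i}$. Let $\tilde E_j$ be the mean of $E$ over the strain interval crossed by site $j$. The increment of $Z$ is then exactly
$$
\sum_i\delta_i\Big\{\mathbf 1_{B_i}(\tilde E-S_i)+K\big[\mathbf 1_{B_i}(s-\tilde E)\big]\Big\}.
$$
Each brace has zero sum over the lattice, by the definition of $S_i$. By Eq. (11) it is bounded by $C(\max_{B_i}\phi^*+KH(i))$.

Split the $i$th term into $n$ equal parts, and assign one to each site of $B_i$. Since $\sum_{i\in B_j}\delta_i=\delta f_j$, we obtain
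$$
Z=\bar\sigma+Y+D,\qquad Y=\int_0^u\big\{E(f)-\bar E+K[s-E(f)]\big\}\,du,
\tag{12}
$$
where $D$ is a dipole field of amplitude
$$
A=C\sum_{\rm steps}M(\phi^*+KH)\,\delta f .
\tag{13}
$$
The field $Y$ measures the excess external load that a region has received. Equations (12) and (13) hold for every order of the failures.

### 3.4 Response below the spinodal

Let $\epsilon=f_c-\bar f$, and let $\Lambda$ be any sufficiently large constant. We show that, as long as $\epsilon\ge\Lambda\lambda^2$,
$$
\|\phi^*\|\le\frac{C\lambda^3}{\epsilon},\qquad \|\phi^*\|_\infty\le\frac{C\lambda^3}{\sqrt\epsilon},\qquad \|A\|\le C\lambda^3(1+|\ln\epsilon|).
\tag{14}
$$

Suppose first that $\|\phi^*\|_\infty\le c_0\epsilon$, with $c_0$ a small constant. Put $\chi=1-\bar\sigma_G'/\bar E\in[0,1-c\epsilon]$. In a stable state, Eq. (8) gives
$$
Z-\bar\sigma=\bar E(1-\chi K)\phi+O\big((M\phi^*)^2+KH\big).
$$
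During an avalanche this holds with $\ge$, since $s\ge e(f)$. Applying the positive operator $G$ bounds $\phi$ from above at all times, and from below in stable states. The lower bound persists in avalanches, where $f$ increases at fixed $\bar f$. Writing $Y^*$ for the running supremum of $|Y|$, we have
$$
\phi^*\le CG_1*\big(Y^*+(M\phi^*)^2+KH\big)+CG_2*A .
\tag{15}
$$

Divide the history at the values $\epsilon_k=(1-c_0)^kf_c$, with the last interval ending at the present time. In interval $k$, the drive grows by at most $Cc_0\epsilon_k^2$ and each strain by at most $Cc_0\epsilon_k$. Let $y_k$ be the value of $\epsilon\|\phi^*\|$ at the end of that interval. Equations (12) and (13) give
$$
\|Y^*\|\le C\lambda^3+Cc_0\sum_{l\le k}\epsilon_ly_l,\qquad \|A\|\le C\lambda^3+Cc_0\sum_{l\le k}y_l .
$$
Inserting these in Eq. (15) and using Eq. (9),
$$
y_k\le C\lambda^3+Cc_0y_k+Cc_0\sum_{l\le k}\epsilon_l^{1/2}y_l ,
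$$
with $C$ independent of $c_0$. For small $c_0$ the terms in $y_k$ are absorbed on the left. Since $c_0\sum_l\epsilon_l^{1/2}\le C$, the discrete Gronwall inequality yields $y_k\le C\lambda^3$. This proves the first and third bounds in Eq. (14). Using Eq. (10) in place of Eq. (9) proves the second.

After one more failure step we still have $\|\phi^*\|_\infty\le C\lambda^3\epsilon^{-1/2}\le C\Lambda^{-3/2}\epsilon<c_0\epsilon/2$. During loading, $\phi$ is continuous. The provisional assumption is therefore never violated, and Eq. (14) is proved.

To obtain the constant in Eq. (4) we need $Y$ more precisely. In stable states, Eqs. (8) and (12) give
$$
\bar\sigma_G'K\phi=Y-\bar fKh(\bar f)+\dots,\qquad \frac{dY}{du}=\bar E'K\phi+Kh(\bar f)+\dots
$$
The omitted terms are dipole fields of amplitude $C(A+\phi^*)$ and remainders bounded by $C(M\phi^*)^2+CK(\omega+\phi^*H)$. The remainders have norm at most $C\lambda^6\epsilon^{-3/2}+o(\lambda^3)$.

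Using $du=\bar\sigma_G'\,d\bar f/\bar E$ and $\sigma_G'-fE'=E$, we eliminate $K\phi$:
$$
\frac{dY}{d\bar f}=\frac{\bar E'}{\bar E}\,Y+Kh(\bar f)+\dots
$$
Integrating, and using Eq. (14),
$$
Y=\bar E\int_0^{\bar f}\frac{Kh(\theta)}{E(\theta)}\,d\theta+D_1+r_1 .
\tag{16}
$$
Here $\|r_1\|=o(\lambda^3)$, and $D_1$ is a dipole field whose amplitude has norm $O(\lambda^3|\ln\lambda|)$.

The lattice mean of $Z$ is $\sigma$, and dipole fields have zero mean. Equations (7), (12) and (16) thus give $\sigma=\bar\sigma+o(\lambda^4)$. Together with Eq. (14), this proves the constitutive law in Result A for $\epsilon\ge\Lambda\lambda^2$.

## 4 Strength of the local load transfer FBM

### 4.1 Equation near the spinodal

Consider the evolution after the stable state with $\epsilon=\Lambda\lambda^2$, whose variables we mark with a superscript 0. Constants may now depend on $\Lambda$. Put
$$
z=f-f_c,\qquad \zeta=\lambda^2+\max(z,0).
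$$
Strains never decrease, so $|z|+\phi^*\le C\zeta$. The drive remaining before $\bar f$ reaches $f_c$ is $O(\lambda^4)$. Hence $Y-Y^0=O(\lambda^4\zeta)$ and $A-A^0\le C(M\zeta)^2$. Furthermore, $fh(f)=f_ch(f_c)+O(\omega+H\zeta/\lambda)$.

Let $\xi$ be the cell average of $X_i$, so that $|\xi|\le CH$. While $f\le f_*$, Eqs. (8), (12) and (16) give
$$
(1-K)\Pi(f)+K\sigma_G(f)\le\bar\sigma+K\xi+D+r,
\tag{17}
$$
with equality in stable states. The dipole field $D$ now includes $D_1$, and its amplitude $A$ and the remainder $r$ satisfy
$$
A\le A_0+C(M\zeta)^2,\qquad |r|\le r_0+C\lambda^4\zeta+C\lambda^{-1}K(H\zeta),
\tag{18}
$$
where $\|A_0\|=O(\lambda^3|\ln\lambda|)$ and $\|r_0\|=o(\lambda^3)$.

The mean stiffness $d\sigma/du$ starts at $E_c+o(1)$ and cannot increase. Therefore
$$
\sigma\le\bar\sigma+o(\lambda^4),
\tag{19}
$$
with equality as long as $\|\zeta\|_\infty=O(\lambda^2)$.

On smooth fields, $E_c(K-1)$ acts to leading order as $\kappa\nabla^2$, with $\kappa=E_c/24$. Equation (17) thus suggests the continuum equation $-\kappa\nabla^2z=bz^2-\Delta+\xi$. The rest of this section finds the smallest $\xi$ that destroys its solutions, and proves that the bundle has the same threshold.

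### 4.2 The critical fluctuation

For smooth, compactly supported $\psi\ge0$ on the plane, we claim that
$$
48\pi^2\Big(\int\psi^2\Big)^2\le\Big(\int\psi\Big)^3\mathcal J(\psi),\qquad \mathcal J(\psi)=\int\frac{(\nabla^2\psi)^2}{\psi}.
\tag{20}
$$

The proof uses Talenti's level set method [17]. Normalize $\int\psi=1$. Let $\mu(t)$ be the area of $\{\psi>t\}$, and let $\Theta(t)=-\int_{\psi>t}\nabla^2\psi\ge0$. For almost every $t$, $\Theta(t)$ is the integral of $|\nabla\psi|$ along the level line. The isoperimetric inequality, the coarea formula and the Cauchy–Schwarz inequality give $4\pi\mu\le-\mu'\Theta$.

Define $U(x)=\int_{\psi<\psi(x)}\psi$. Ties may be broken arbitrarily, because $\nabla^2\psi=0$ almost everywhere on a level set. Then $U$ is uniform on $[0,1]$ under the measure $\psi\,dx$, and
$$
2\pi\int\psi^2=4\pi\int_0^\infty t\mu\,dt\le\int\Theta(\psi)\,\psi=-\int\Big(U-\frac12\Big)\nabla^2\psi\le\sqrt{\mathcal J/12}.
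$$
This proves Eq. (20).

The constant is attained by the Larkin–Ovchinnikov profile, which can be constructed as follows. Solve
$$
\tau p''+p(1-p)=0,\qquad p(0)=0,\qquad p'(0)>0 .
$$
For $p'(0)>2$, the solution crosses 1 while increasing, since $|p''|\le p'(0)$ until then. For small $p'(0)$, the derivative vanishes before $p$ reaches 1, because the linearized equation is oscillatory. Both conditions are open, so some initial slope gives $0<p<1$ and $p'>0$ for all $\tau>0$. As $\int^\infty d\tau/\tau$ diverges, $p(\infty)=1$.

The function $\psi(x)=p'(\pi x_1^2+\pi x_2^2)$ satisfies $\nabla^2\psi=4\pi(2p-1)\psi$. Hence
$$
\int\psi=1,\qquad \int\psi^2=2\int_0^1p(1-p)\,dp=\frac13,\qquad \mathcal J=\frac{16\pi^2}{3},
$$
which gives equality in Eq. (20). By the maximum principle, $\psi$ decays exponentially. By Harnack's inequality and interior elliptic estimates, its derivatives up to third order are bounded by $C\psi$.

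Combining Eq. (20) with $x+y\ge4(x/3)^{3/4}y^{1/4}$ gives
$$
\nu\Big(\int\psi^2\Big)^{1/2}\le\Delta\int\psi+\frac{\kappa^2}{4b}\mathcal J(\psi),\qquad \nu^2=\frac{32\pi\kappa\Delta^{3/2}}{3\sqrt b}=\frac{2VI}{n}.
\tag{21}
$$
Equality holds for the profile above, dilated by a suitable constant times $1/\lambda$. We call this dilated profile $\Psi$. Note that $\nu\propto\lambda^3$, and that each term of Eq. (21) is of order $\lambda^2$ for $\psi=\Psi$.

We shall also use Kolmogorov's exponential bounds [18]. A sum of independent centered variables, each bounded by $B$ and with total variance $v$, exceeds $x$ with probability $\exp[-(1+o(1))x^2/2v]$, provided $x^2/v\to\infty$ and $xB/v\to0$. Suppose $g$ is constant on cells, is supported within one period, and has $\int g^2=1$ and $|g|\le C\lambda$. Then, for fixed $t>0$,
$$
\Pr\Big(\int g\,\xi\ge t\nu\Big)=e^{-(t^2+o(1))I}.
\tag{22}
$$

### 4.3 Failure above the critical fluctuation

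Fix a small $\beta>0$. Suppose the bundle reaches a stable state with $\bar\sigma=\sigma_c-(1+\beta)\Delta$ and $f\le f_*$ everywhere. Multiply Eq. (17) by any translate of $\Psi$ and integrate:
$$
\int\Big\{K\Psi\,[\sigma_c-\sigma_G(f)]+(K\Psi-\Psi)[\Pi(f)-\Pi(f_c)]\Big\}
=(1+\beta)\Delta\int\Psi-\int\xi K\Psi-\int\Psi(D+r).
\tag{23}
$$

We first bound the last term. By Eq. (11), $f-f^0\le C\lambda^4+CK(s^0-s)\le CK\zeta$. Thus $\zeta\le CK\zeta$, which implies $\int\Psi(M\zeta)^2\le C\int\Psi\zeta^2$. Since $|\nabla\Psi|\le C\lambda\Psi$, we also have $|\int\Psi D|\le C\lambda\int\Psi A$.

Now use Eq. (18), together with $\int\Psi|g|\le C|g|_2/\lambda$ and $H\zeta/\lambda\le\lambda\zeta^2+\lambda^{-3}H^2$. This gives
$$
\Big|\int\Psi(D+r)\Big|\le o(\lambda^2)+C\lambda\int\Psi z^2 .
$$
Move the term $C\lambda\Psi z^2$ to the left of Eq. (23). There we have
$$
K\Psi-\Psi=\nabla^2\Psi/24+o(\lambda^2)\Psi=O(\lambda^2)\Psi,\qquad \sigma_c-\sigma_G(f)\ge cz^2 .
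$$
The integrand is therefore nonnegative wherever $|z|\ge C'\lambda^2$, for a large constant $C'$. Elsewhere it equals
$$
b\Psi z^2+\kappa z\nabla^2\Psi+o(\lambda^4)\Psi\;\ge\;-\frac{\kappa^2(\nabla^2\Psi)^2}{4b\Psi}-o(\lambda^4)\Psi .
$$
Equality in Eq. (21) now shows that such a stable state requires
$$
\int\Psi\xi\le(1+\beta+o(1))\,\nu\Big(\int\Psi^2\Big)^{1/2}
\tag{24}
$$
for every translate of $\Psi$. If one translate violates this bound, a strain has already exceeded $f_*$, and Eq. (19) gives $\sigma_R<\sigma_c-\Delta$.

Truncate $\Psi$ to a square of cells of side about $W/\lambda$. For large fixed $W$, Eq. (7) shows that the tail contributes at most $\beta\nu(\int\Psi^2)^{1/2}$ to $\int\Psi\xi$. By Eq. (22), the truncated integral exceeds $(1+3\beta)\nu(\int\Psi^2)^{1/2}$ with probability at least $e^{-(1+4\beta)^2I}$.

The lattice contains $cN\lambda^2/(nW^2)=Ne^{-o(I)}$ disjoint squares of this size, and they are independent. Taking $\beta$ small proves the left inequality of Eq. (5).

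### 4.4 Stability below the critical fluctuation

We now construct a barrier which the strain cannot cross. The parameters are fixed in the following order: $\beta$ small, $\alpha$ small, $W$ large, $\Lambda$ large.

*(i) The disorder is subcritical.* Group the cells into blocks with sides of order $\ell=\alpha/\lambda$, and let $\mathcal P$ denote block averaging. A square of side $3W/\lambda$ meets a bounded number of blocks. We may therefore apply Eq. (22) to a finite net of the unit sphere of functions constant on these blocks. Outside an event of probability $Ne^{-(1-5\beta)^2I}$, every such square satisfies
$$
\Big(\int(\mathcal P\xi)^2\Big)^{1/2}\le(1-3\beta)\nu .
\tag{25}
$$

*(ii) The barrier.* Let $J$ be the standard smooth bump of radius $\ell$ and unit mass. Fix a closed square $\Omega$ of side $2W/\lambda$. For a probability measure $\pi_0$ on $\Omega$ and $v\in L^2(\mathbb R^2)$, put $\psi=J*\pi_0$ and
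$$
\mathcal F(v,\pi_0)=\int\big[\kappa v\nabla^2\psi+(1+\beta)bv^2\psi+\psi\,\mathcal P\xi\big].
$$
Completing the square and using Eqs. (21) and (25),
$$
\inf_v\mathcal F=\int\psi\,\mathcal P\xi-\frac{\kappa^2\mathcal J(\psi)}{4(1+\beta)b}\le(1-3\beta)\Delta .
$$

The functional $\mathcal F$ is convex in $v$. It is affine and continuous in $\pi_0$, which ranges over a compact convex set. Under these conditions the minimax theorem [19] allows $\inf_v$ and $\sup_{\pi_0}$ to be exchanged. Hence a single $v$ satisfies
$$
\kappa\nabla^2(J*v)+(1+\beta)b\,J*(v^2)+J*\mathcal P\xi\le(1-2\beta)\Delta\qquad\text{on }\Omega .
\tag{26}
$$
By the Cauchy–Schwarz inequality, $|\nabla^k(J*v)|\le C_\alpha\lambda^k(J*v^2)^{1/2}$ for $k\le3$. Also $|\mathcal P\xi|\le C_\alpha\lambda^4$. Equation (26) then implies $J*v^2\le C_\alpha\lambda^4$, with a constant independent of $W$.

Join the functions $J*v$ of overlapping squares by a periodic partition of unity on the scale $W/\lambda$. By convexity of the square, the only errors come from derivatives of the partition. They are $O(C_\alpha\lambda^4/W)$. For large $W$ we obtain a periodic function $\Phi$ with
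$$
\kappa\nabla^2\Phi+(1+\beta)b\Phi^2+J*\mathcal P\xi\le(1-\beta)\Delta,\qquad |\nabla^k\Phi|\le C_\alpha\lambda^{2+k}\quad(k\le3).
\tag{27}
$$

*(iii) The barrier cannot be touched.* Put $w=[\Pi(f)-\Pi(f_c)]/E_c$. Consider any time, possibly within an avalanche, at which $\|\zeta\|_\infty=O(\lambda^2)$ and $\bar\sigma\le\sigma_c-(1-\beta/2)\Delta$. Then $w=z+O(\lambda^4)$, and Eq. (17) becomes
$$
E_c(1-K)w\le bK(w^2)-(1-\beta/2)\Delta+J*\mathcal P\xi+\mathcal E+o(\lambda^4),
$$
$$
\mathcal E=K(1-\mathcal P)\xi+(K\mathcal P\xi-J*\mathcal P\xi)+D+r .
$$
The first two terms of $\mathcal E$ are sums of dipole fields of radius $O(\ell)$, whose amplitudes have norm $O(\lambda^3)$.

Take $\chi=1-\lambda^2$ and $g=G\mathcal E/E_c$, so that $E_c(1-K)g=\mathcal E-E_c\lambda^2Kg$. Equations (10) and (18) give
$$
\|g\|_\infty\le(C_1\sqrt\alpha+o(1))\lambda^2 .
$$
Here and below, $C_1$ denotes constants independent of $\alpha$, $\beta$, $W$ and $\Lambda$. By Eq. (27), the field $T=w-\Phi-g$ satisfies
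$$
E_c(1-K)T\le bK(w^2)-(1+\beta)b\Phi^2-\tfrac12\beta\Delta+(C_1\sqrt\alpha+o(1))\lambda^4 .
\tag{28}
$$

Suppose that $|\max(w-\Phi)|\le\sqrt\alpha\,\lambda^2$. Then $|T_{\max}|\le C_1\sqrt\alpha\,\lambda^2$. Writing $w=(\Phi+g+T_{\max})-(T_{\max}-T)$ gives
$$
w^2\le(1+\beta)\Phi^2+C_1\alpha\lambda^4/\beta+C\lambda^2(T_{\max}-T).
$$
At a site where $T$ is maximal, $K(T_{\max}-T)=(1-K)T\ge0$. The last term is thus absorbed by the left side of Eq. (28). Dividing by $\Delta=\lambda^4$ leaves
$$
0\le-\beta/2+C_1(\sqrt\alpha+\alpha/\beta)+o(1),
$$
which is false for small $\alpha$.

*(iv) The barrier cannot be jumped.* For large $\Lambda$, we start with $\max(w^0-\Phi)\le-\lambda^2$. While $w<\Phi$, one more failure step leaves $z=O(\lambda^2)$, by section 3.3. Equation (12) then gives $Z=\sigma_c+o(\lambda^2)$.

Since $s^{\rm new}\ge e(f^{\rm old})$ and $f_cE'(f_c)=-E_c$, we also have
$$
Z\ge\sigma_c+E_c\,(z^{\rm new}-Kz^{\rm old})-o(\lambda^2).
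$$
Hence $z^{\rm new}\le Kz^{\rm old}+o(\lambda^2)$. So $\max(w-\Phi)$ grows by at most $o(\lambda^2)$ in a failure step, and it is continuous under loading. By (iii), it stays negative.

The bundle therefore reaches $\bar\sigma=\sigma_c-(1-\beta/2)\Delta$ with $z=O(\lambda^2)$ throughout. Equality in Eq. (19) gives $\sigma_R>\sigma_c-\Delta$, as well as the constitutive law in the remaining interval. This completes the proof of Results A and B.

For Result C, choose instead $\lambda=\eta^{1/21}$ and $\Delta=\lambda^4$. Each cell contains at least $cn\lambda^{10}$ fibers, and $n\lambda^{20}=\ln N/\lambda$. Hoeffding's inequality then gives $\|H\|_\infty\le C\lambda^5$ with probability tending to one. Thus Eq. (7) holds, $K\xi$ can be absorbed in $r$, and steps (iii) and (iv) apply with $\Phi=0$. Conversely, Eq. (8) shows that a stable state with $f\le f_*$ carries a stress of at most $\sigma_c+o(1)$.

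## 5 Damage spreading: from the nucleus to global failure

With hardening, the bundle may come to rest on a later branch of its constitutive curve. We now give a condition under which $\sigma_R$ is the stress of complete rupture.

Rule (ii) must be supplemented when $S_i=0$. We allow the load to be passed to the surviving fibers in any manner, and we set $f=\infty$ on the broken square $B_i$.

**Result D.** *Suppose that $\theta|E'(\theta)|>E_c$ on $(f_c,f_*]$, and that $\sup_{\theta\ge f_*}\theta e_i(\theta)$ has an exponential moment and a mean below $\sigma_c$. Then Results A–C hold with $\sigma_R$ defined as the stress at which all fibers break.*

For uniform dry fibers, take $f_*=3/4$; the mean is $7/32<1/4$. For Weibull fibers with $E=\exp(-f^m)$ and $m\ge2$, take $f_*^m=1.7$. The first condition holds because $1.7e^{-1.7}>\frac12e^{-1/2}$. The mean is at most $e^{-1.7}\sqrt{2.7}<0.31$, whereas $\sigma_c\ge(2e)^{-1/2}>0.42$.

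To prove Result D, let $u$ be the drive at which a strain first exceeds $f_*$. Suppose the ensuing avalanche ends in a stable state $f$. Every failure after the state $f^0$ occurs at a strain no smaller than its threshold, and with $S_i\le S_{\max}\equiv\max S^0=E_c+o(1)$. Therefore $f\ge f_c+\tilde z$, where
$$
\tilde z=f^0-f_c+u-u^0+K\tilde Q,\qquad \tilde Q_i=\frac1{S_{\max}}\int_{f_i^0}^{\min(f_i,f_*)}\theta\,(-de_i(\theta)).
$$
The field $\tilde z$ is bounded and uniformly Lipschitz.

Up to the moment when $f_*$ is first exceeded, each failure raises $Q_i$ by at most a constant times its contribution to $\tilde Q_i$. Hence $\max\tilde z\ge z_1$ for some constant $z_1\in(0,f_*-f_c)$.

Replacing $f$ by $f_c+\tilde z$ in $\tilde Q$ and averaging over cells gives
$$
\tilde z\ge K\Gamma(\tilde z)-o(1),\qquad \Gamma(z)=\frac1{E_c}\int_{f_c}^{f_c+z}\theta|E'(\theta)|\,d\theta ,
\tag{29}
$$
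where $\Gamma$ is continued by constants outside $[0,f_*-f_c]$. By assumption, $\Gamma(z)>z$ on $(0,f_*-f_c]$.

Suppose that $\min\tilde z<z_1$ along a subsequence. Place the origin where $\tilde z=z_1+o(1)$, and pass to a locally uniform limit. The limit is continuous and nonnegative on the plane, with $\tilde z(0)=z_1$ and $\tilde z\ge K\Gamma(\tilde z)$.

The function $y=\min(\tilde z,z_1)$ then satisfies $y\ge Ky$. A planar random walk with steps uniform on a centered square visits every open set [20], so every such continuous nonnegative function is constant. Thus $y\equiv z_1$, which gives the contradiction $\tilde z(0)\ge\Gamma(z_1)>z_1$.

We conclude that $\min\tilde z\ge z_1$. At the minimum, Eq. (29) reads $\min\tilde z\ge\Gamma(\min\tilde z)-o(1)$, which forces $\min\tilde z>f_*-f_c$.

All strains thus exceed $f_*$, and fiber $i$ carries at most $\sup_{\theta\ge f_*}\theta e_i(\theta)$. Outside an event of probability $e^{-cN}$, which is negligible in Eq. (5), the mean of these bounds is below $\sigma_c-c$. The applied stress is at least $\sigma_c-o(1)$. No stable state can carry it, and the whole bundle breaks.

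## 6 Conclusions

We have extended the exact constitutive laws of dry and continuous damage bundles to finite range load transfer. We have also found the rate at which the strength approaches the spinodal, including its prefactor. The global strength is recovered once $R\gg\sqrt{\ln L}$. This is far below the power law ranges reported in [9,10], which concern the spatial pattern of the failures.

Estimates based on independent interaction squares miss two effects. First, the critical fluctuation has width $R\Delta^{-1/4}$, so the effective bundle grows as the spinodal is approached. This changes the exponent of the size effect from $1/2$ to $2/3$. Second, a weak region attracts less external load throughout the loading history. The relevant variance is therefore that of Eq. (3). For uniform dry fibers it is about $0.028$, compared with Daniels' value $1/16$.

The results are asymptotic in $R$ and do not describe nearest neighbor transfer. The sharp constants are proved for $\Delta\gtrsim R^{-1/3}$, a restriction that comes from the coarse graining and is probably not optimal. A perfectly plastic plateau, for which $b=0$, requires a separate analysis.

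## References

1. H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).
2. S. Zapperi, P. Ray, H. E. Stanley, A. Vespignani, Phys. Rev. Lett. **78**, 1408 (1997).
3. D. G. Harlow, S. L. Phoenix, J. Compos. Mater. **12**, 195 (1978).
4. M. Kloster, A. Hansen, P. C. Hemmer, Phys. Rev. E **56**, 2615 (1997).
5. S. Mahesh, S. L. Phoenix, Phys. Rev. E **69**, 026102 (2004).
6. F. Kun, S. Zapperi, H. J. Herrmann, Eur. Phys. J. B **17**, 269 (2000).
7. R. C. Hidalgo, F. Kun, H. J. Herrmann, arXiv:cond-mat/0107284.
8. R. C. Hidalgo, Y. Moreno, F. Kun, H. J. Herrmann, Phys. Rev. E **65**, 046148 (2002).
9. S. Biswas, S. Roy, P. Ray, arXiv:1411.7827.
10. S. Roy, S. Biswas, P. Ray, arXiv:1610.06942.
11. R. L. Smith, Ann. Probab. **10**, 137 (1982).
12. W. A. Curtin, J. Mech. Phys. Solids **41**, 217 (1993); Phys. Rev. Lett. **80**, 1445 (1998).
13. C. N. Irfan Habeeb, S. Mahesh, *Strength distribution of planar local load-sharing bundles*, Phys. Rev. E (2015).
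14. S. K. Nandi, G. Biroli, G. Tarjus, arXiv:1507.06422.
15. A. I. Larkin, Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 1144 (1972).
16. A. Silva, L. B. Ioffe, arXiv:cond-mat/0410559; M. V. Feigel'man, M. A. Skvortsov, arXiv:1112.2874.
17. G. Talenti, Ann. Scuola Norm. Sup. Pisa (4) **3**, 697 (1976).
18. W. F. Stout, *Almost Sure Convergence* (Academic Press, New York, 1974), section 5.2.
19. K. Fan, Proc. Natl. Acad. Sci. USA **39**, 42 (1953).
20. K. L. Chung, W. H. J. Fuchs, Mem. Amer. Math. Soc. **6**, 1 (1951).
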